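\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[DIV=11]{typearea}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{reduction}[theorem]{Reduction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Attr}{\mathit{Attr}}
\newcommand{\Core}{\mathit{Core}}
\newcommand{\load}{\mathit{load}}
\newcommand{\Buchi}{\textup{B\"uchi}}
\newcommand{\topic}[1]{\smallskip\noindent\emph{#1}}

\title{A Short Proof of the Quadratic Bound\\ for Generalized B\"uchi Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

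\begin{abstract}
Many questions about reactive systems reduce to deciding who wins a game on a
graph. In a generalized B\"uchi game one player has to visit each of $k$ target
sets infinitely often. Chatterjee, Dvo\v{r}\'ak, Henzinger, and Loitzenbauer
solved such games on $n$ vertices in time $O(k\cdot n^2)$ by searching a hierarchy
of auxiliary graphs, and showed that this bound is conditionally optimal. We give a
simpler proof that uses no auxiliary graphs. We assign every edge to one of its
endpoints and let the classical algorithm try first the vertices that receive few
edges. The same loop gives their $O(k_1\cdot k_2\cdot n^{2.5})$ bound for GR(1)
games, with one safety game in place of their progress measure algorithm. We also
include short proofs of the conditional lower bounds.
\end{abstract}

\section{Introduction}

\topic{Games on graphs.}
A system and its environment can be modeled as two players who move a token along
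the edges of a directed graph. The specification says which infinite paths are good
for the system, player~1. To synthesize a correct system one computes the vertices
from which she can force a good path, together with a strategy for doing so.

\topic{Objectives.}
A \emph{generalized B\"uchi} objective asks for infinitely many visits to each of
$k$ target sets. A \emph{GR(1)} objective~\cite{PPS06} asks that a generalized
B\"uchi objective with $k_2$ targets hold whenever another one with $k_1$ targets
does.

\topic{Previous results.}
On graphs with $n$ vertices and $m$ edges, the classical algorithm for generalized
B\"uchi games (see~\cite{Zie98,CDHL16}) takes time $O(knm)$. For $k=1$, Chatterjee
and Henzinger~\cite{CH14} obtained $O(n^2)$ by adapting the \emph{hierarchical
graph decomposition} of Henzinger, King, and Warnow~\cite{HKW99}. Chatterjee,
Dvo\v{r}\'ak, Henzinger, and Loitzenbauer~\cite{CDHL16} extended this to $O(kn^2)$,
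proved conditional lower bounds, and solved GR(1) games in time $O(k_1k_2n^{2.5})$.
All proofs of these upper bounds that we know rest on the decomposition, as does
the later exposition of the case $k=1$ in~\cite{Svo22}.

The decomposition orders the incoming edges of every vertex and uses this order to
define $\lceil\log_2 n\rceil$ sparse graphs. Dropping edges changes the game. So
each graph comes with a set of exceptional vertices, and one has to prove that
suitable sets found in a sparse graph are valid in the real game, and conversely.

\topic{Our results.}
We reprove the results of~\cite{CDHL16} with the same bounds.
\begin{itemize}
\item \emph{Generalized B\"uchi objectives.} The main theorem, the $O(kn^2)$ bound,
is Theorem~\ref{thm:main}. Assign each edge to its tail if player~1 owns the tail,
and to its head otherwise. The vertices that receive at most $2h$ edges span at
most $2hn$ edges, and they contain every set whose discovery would make the
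classical algorithm delete at most $h$ vertices. It therefore suffices to search
among these vertices in the real game. The edge order, the auxiliary graphs, the
exceptional vertices, and the transfer between graphs all disappear.
\item \emph{Lower bounds.} We reduce from triangle detection with two copies of the
vertex set instead of four. The reduction from Orthogonal Vectors is that
of~\cite{CDHL16} and is included for completeness.
\item \emph{GR(1) objectives.} The $O(k_1k_2n^{2.5})$ bound follows from the same
loop and the same accounting. The lifting algorithm of~\cite[Section~5.2]{CDHL16},
with its five invariants, is replaced by Lemma~\ref{lem:small}.
\end{itemize}
The only result about games that we use without proof is the textbook
Lemma~\ref{lem:attr} on attractors. Determinacy is not assumed.

\topic{Relation to earlier work.}
Doubling a threshold and charging the work to deleted vertices is the scheme
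of~\cite{CH14}, and trying all targets before doubling is from~\cite{CDHL16}. The
degree bounds in Lemma~\ref{lem:load} also occur in~\cite[Section~3.2]{CDHL16},
where they show that certain edges survive in an auxiliary graph. Our observation
is that the vertices obeying these bounds already induce a sparse subgraph. For
GR(1) games, the separate treatment of small and large dominions comes
from~\cite{JPZ08,Sch17,CHL17,CDHL16}. Turning a progress measure into a safety game
with counters goes back to Bernet, Janin, and Walukiewicz~\cite{BJW02}; see
also~\cite{NRZ12}.

\topic{Outline.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:buchi} contains the whole
proof of the main theorem. Section~\ref{sec:lower} treats the lower bounds and
Section~\ref{sec:gr1} treats GR(1) games.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Definitions for Games on Graphs}

\topic{Game graphs and plays.}
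A \emph{game graph} $\G=((V,E),(V_1,V_2))$ is a directed graph whose vertices are
divided between players 1 and~2. There are no parallel edges and every vertex has a
successor, so $n=|V|$ and $m=|E|$ satisfy $n\le m\le n^2$. The owner of the current
vertex chooses the next edge, and the resulting infinite path is a \emph{play}. A
\emph{strategy} makes the choices of one player as a function of the path so far.

\topic{Objectives and winning sets.}
A play satisfies $\Buchi(T)$ if it visits $T\subseteq V$ infinitely often. The
objective of player~1 is either $\bigwedge_{\ell=1}^k\Buchi(T_\ell)$ or
$\bigwedge_{t=1}^{k_1}\Buchi(L_t)\to\bigwedge_{\ell=1}^{k_2}\Buchi(U_\ell)$, where
$k,k_1,k_2\ge1$. Player~2 wins all other plays. Finite prefixes do not affect the
winner. The \emph{winning set} $W_p$ consists of the vertices from which player~$p$
has a strategy that wins against every behavior of the opponent. Target sets are
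given as lists; our algorithms first convert each to a bit vector in time $O(n)$.

\topic{Closed sets and dominions.}
A set $S\subseteq V$ is \emph{$p$-closed} if each vertex of $S\cap V_p$ has all its
successors in $S$ and each other vertex of $S$ has some successor in $S$. The
opponent of $p$ can then keep the play in $S$, and $S$ induces a game graph
$\G[S]$, to which we restrict the target sets. A subset of a $p$-closed set $S$ is
$p$-closed in $\G[S]$ if and only if it is $p$-closed in $\G$. A \emph{player-2
dominion} is a non-empty 1-closed set $S$ such that player~2 wins from every vertex
of $\G[S]$.

\topic{Attractors.}
The \emph{attractor} $\Attr_p(\G,U)$ is obtained from $U$ by repeatedly adding a
vertex of player~$p$ that has a successor in the set, or a vertex of the opponent
that has all its successors in the set. Vertices of $U$ have \emph{rank}~$0$, and
the $j$th vertex added has rank~$j$.

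\begin{lemma}[\cite{Bee80,Imm81,Zie98}]\label{lem:attr}
Let $A=\Attr_p(\G,U)$.
\begin{enumerate}
\item The set $V\setminus A$ is $p$-closed.
\item All ranks are less than $|A|$. From $A\setminus U$, player~$p$ can force a
move to a vertex of $A$ of smaller rank. This \emph{attractor strategy}
reaches~$U$.
\item Given the outdegrees, $A$ and the strategy can be computed in time
$O(n+\sum_{v\in A}\operatorname{indeg}(v))$.
\end{enumerate}
\end{lemma}

\subsection{Conjectured Lower Bounds}

The following conjectures are used only in Section~\ref{sec:lower}. As usual,
``combinatorial'' excludes fast matrix multiplication.

\begin{conjecture}[Triangle detection]\label{conj:tri}
For no $\varepsilon>0$ can a combinatorial algorithm decide in time
$O(N^{3-\varepsilon})$ whether a loop-free directed graph on $N$ vertices has a
cycle of length three.
\end{conjecture}

\begin{conjecture}[Orthogonal Vectors]\label{conj:ov}
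For no $\varepsilon>0$ can one decide in time $O(N^{2-\varepsilon})$, for all
$d=O(\log N)$, whether two lists $P,Q$ of $N$ vectors in $\{0,1\}^d$ contain
$x\in P$ and $y\in Q$ with $\sum_i x_iy_i=0$.
\end{conjecture}

Conjecture~\ref{conj:tri} is equivalent to the conjecture that Boolean matrix
multiplication has no truly subcubic combinatorial algorithm~\cite{VW10}.
In~\cite{CDHL16}, Conjecture~\ref{conj:ov} is supported by the Strong Exponential
Time Hypothesis. Refutations of that hypothesis were announced in October 2026, but
Conjecture~\ref{conj:ov} remains open; see the account in~\cite{Chu26}.

\section{Algorithms for Generalized B\"uchi Games}\label{sec:buchi}

\begin{theorem}\label{thm:main}
In a game with objective $\bigwedge_{\ell=1}^k\Buchi(T_\ell)$ the sets $W_1$ and
$W_2$ partition $V$. They can be computed, together with winning strategies for
both players, in time $O(k\cdot n^2)$.
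\end{theorem}

\subsection{Basic Algorithm}

Call a non-empty 1-closed set a \emph{witness} if it is disjoint from some
$T_\ell$. A witness is a player-2 dominion. The classical algorithm is as follows.
\begin{quote}
While the current game graph has a witness, choose any witness and delete its
player-2 attractor. Return the set $W$ of remaining vertices.
\end{quote}
We recall why this is correct. Let $\G^j$, $S^j$, and $D^j=\Attr_2(\G^j,S^j)$ be the
game graph, the witness, and the deleted set of step~$j$. By Lemma~\ref{lem:attr}(1)
and induction, the set of remaining vertices is always 2-closed in the input
graph~$\G$.

\begin{proposition}[Soundness]\label{prop:sound}
Player~1 wins from every vertex of $W$ without leaving~$W$.
\end{proposition}
\begin{proof}
Player~2 cannot leave $W$. For each $\ell$, the set
$W\setminus\Attr_1(\G[W],T_\ell\cap W)$ is 1-closed in $\G[W]$ and disjoint from
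$T_\ell$. It is empty because no witness is left. So player~1 can use the attractor
strategies of $\G[W]$ to visit $T_1,\dots,T_k$ in cyclic order, letting one
arbitrary move of $\G[W]$ pass after each visit.
\end{proof}

\begin{proposition}[Completeness]\label{prop:complete}
Player~2 wins from every vertex outside $W$.
\end{proposition}
\begin{proof}
On $D^j\setminus S^j$ he follows his attractor strategy in $\G^j$, and on $S^j$ his
winning strategy in $\G^j[S^j]$. A move from $D^j$ then either is a move of $\G^j$
and stays in $D^j$, or enters some $D^i$ with $i<j$. Hence the play eventually stays
in a single $D^j$. There it reaches $S^j$, remains in $S^j$, and is won by
player~2.
\end{proof}

\subsection{Our Simplified Algorithm}

It remains to choose witnesses cheaply. Below, $\G$ denotes the current game graph,
while $n$ remains the number of vertices of the input.

\emph{Assign} each edge $(u,v)$ to $u$ if $u\in V_1$, and to $v$ if $u\in V_2$. Each
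vertex keeps a list of the edges of $\G$ assigned to it. Let $\load(v)$ be the
length of the list of $v$, and put
\[
X_h=\{v \mid \load(v)\le 2h\}.
\]

\begin{lemma}\label{lem:load}
If $S$ is 1-closed and $|\Attr_2(\G,S)|\le h$, then $S\subseteq X_h$.
\end{lemma}
\begin{proof}
Let $v\in S$. An edge assigned to $v$ is of one of two kinds. Either $v\in V_1$ and
the edge leaves $v$; then its head lies in $S$. Or it enters $v$ from a vertex of
$V_2$; then its tail lies in $\Attr_2(\G,S)$. So there are at most $h$ edges of each
kind.
\end{proof}

The next lemma is the usual linear-time algorithm for safety games, with a count of
the edges that it reads.

\begin{lemma}\label{lem:core}
Every vertex set $X$ has a largest 1-closed subset $\Core(X)$. It can be computed in
time $O(n+\sum_{v\in X}\load(v))$, which is $O(nh)$ if $X\subseteq X_h$.
\end{lemma}
\begin{proof}
Start with $Y=X$. Repeatedly remove from $Y$ a player-1 vertex with a successor
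outside $Y$ or a player-2 vertex with no successor in $Y$. The final set is
1-closed, and no vertex of a 1-closed subset of $X$ is ever removed.

This process depends only on the edges inside $X$ and the edges leaving vertices of
$X\cap V_1$. All of them are assigned to vertices of $X$. In one pass over the lists
of these vertices we find the initially removable vertices, build predecessor lists
within $X$, and count for each player-2 vertex its successors in $X$. When a vertex
is removed, its player-1 predecessors become removable, and its player-2
predecessors decrement their counts and become removable at zero. Each edge is
handled a constant number of times.
\end{proof}

\begin{algorithm}[ht]
\caption{Generalized B\"uchi games in time $O(k\cdot n^2)$}\label{alg:main}
$h\gets1$\;
\While{$h<2n$}{
  \eIf{$S=\Core(X_h\setminus T_\ell)$ is non-empty for some $\ell$\label{line:test}}
  {delete $\Attr_2(\G,S)$ from $\G$ and set $h\gets1$\;}
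  {$h\gets2h$\;}
}
\Return the remaining vertices\;
\end{algorithm}

The test in line~\ref{line:test} of Algorithm~\ref{alg:main} has three properties,
where $\gamma=kn$.
\begin{enumerate}
\item[(a)] If it succeeds, then $S$ is a witness.
\item[(b)] It succeeds whenever some witness has a player-2 attractor of size at
most $h$.
\item[(c)] It takes time $O(\gamma h)$.
\end{enumerate}
Here (a) holds by definition and (c) by Lemma~\ref{lem:core}. For~(b), such a
witness avoids some $T_\ell$ and lies in $X_h$ by Lemma~\ref{lem:load}, so it is
contained in $\Core(X_h\setminus T_\ell)$.

\begin{proposition}[Correctness and runtime]\label{prop:loop}
Algorithm~\ref{alg:main} is an execution of the basic algorithm and takes time
$O(\gamma n+n^2)$.
\end{proposition}
\begin{proof}
By (a), only attractors of witnesses are deleted. The last test fails with $h\ge n$,
so by (b) no witness is left.

Consider the tests with parameters $1,2,4,\dots,h$ that lead to the deletion of a
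set $D=\Attr_2(\G,S)$. By (c) they cost $O(\gamma h)$ together. We have $|D|>h/2$:
this is trivial for $h=1$, and for $h>1$ it follows from (b), since the test with
$h/2$ failed on the same graph. Hence these tests cost $O(\gamma|D|)$. Computing $D$
and removing its incident edges from doubly linked lists, while updating loads and
outdegrees, costs $O(n|D|)$. The deleted sets are disjoint, so these costs add up to
$O(\gamma n+n^2)$. The tests after the last deletion cost $O(\gamma n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:sound}, \ref{prop:complete}, and~\ref{prop:loop} give the
winning sets in time $O(kn^2)$. The strategy of player~1 needs $k$ attractor
computations in the final graph. That of player~2 consists of the attractor
strategies found along the way and one successor in $S^j$ for each of his vertices
in $S^j$. Both fit in the time bound.
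\end{proof}

\begin{remark}
The degree of a vertex could not replace its load. A player-2 vertex of a small
witness may have many successors, and any vertex of it may have many player-1
predecessors. These are exactly the edges that we assign to the other endpoint.
\end{remark}

\section{Conditional Lower Bounds for Generalized B\"uchi Games}\label{sec:lower}

Both reductions produce games in which $W_1=V$ or $W_1=\emptyset$. The two theorems
therefore hold already for deciding whether $W_1$ is empty, or whether it contains a
given vertex.

\begin{theorem}\label{thm:tri}
Under Conjecture~\ref{conj:tri}, no combinatorial algorithm solves generalized
B\"uchi games in time $O(n^{3-\varepsilon})$ or $O((kn^2)^{1-\varepsilon})$ for any
$\varepsilon>0$, even if $m=\Theta(n^2)$.
\end{theorem}

Let $H$ be a loop-free directed graph on $N$ vertices. Repeatedly delete vertices
without successors. Then add a disjoint complete bipartite graph with $N$ vertices
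on each side and edges in both directions. Neither step creates or destroys a
triangle.

\begin{reduction}\label{red:tri}
The game has a vertex $s$ and two copies $y',y''$ of each vertex $y$ of $H$, all
owned by player~2. It has edges $(s,y')$ and $(y'',s)$ for all $y$, and an edge
$(y',z'')$ for each edge $(y,z)$ of $H$. Each vertex $x$ of $H$ gives a target
\[
T_x=\{y'\mid (x,y)\notin E(H)\}\cup\{z''\mid (z,x)\notin E(H)\}.
\]
\end{reduction}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Every play reaches $s$ and then consists of rounds $s,y',z''$. Such a round avoids
$T_x$ exactly when $x,y,z$ is a triangle. If $H$ has a triangle, player~2 repeats
its round forever, so $W_1=\emptyset$. Otherwise every round meets every target, so
$W_1=V$. The game is built in time $O(N^2)$ and has $n,k=\Theta(N)$ and
$m=\Theta(N^2)$. Either running time would thus contradict
Conjecture~\ref{conj:tri}.
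\end{proof}

\begin{theorem}\label{thm:ov}
Under Conjecture~\ref{conj:ov}, no algorithm solves generalized B\"uchi games in
time $O(m^{2-\varepsilon})$ or $O(\min_\ell|T_\ell|\cdot(km)^{1-\varepsilon})$ for
any $\varepsilon>0$, even if $m=O(n\log n)$ and all targets are singletons.
\end{theorem}

Let $P,Q$ be an instance of Orthogonal Vectors. If $P$ contains the zero vector,
the answer is yes. Otherwise add the all-ones vector to $Q$. This creates no
orthogonal pair and ensures that every vertex below has a successor.

\begin{reduction}[\cite{CDHL16}]\label{red:ov}
Player~2 owns a single vertex $s$. Player~1 owns a vertex for each $x\in P$, each
coordinate $i$, and each $y\in Q$. The edges are all $(s,x)$, all $(x,i)$ with
$x_i=1$, all $(i,y)$ with $y_i=1$, and all $(y,s)$. The targets are the sets $\{y\}$
for $y\in Q$.
\end{reduction}

\begin{proof}[Proof of Theorem~\ref{thm:ov}]
Every play reaches $s$ and then consists of rounds $s,x,i,y$. After player~2 chooses
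$x$, player~1 can reach exactly those $y$ that are not orthogonal to $x$. If some
pair $x,y$ is orthogonal, he always chooses $x$, so $W_1=\emptyset$. Otherwise she
visits the targets in turn, so $W_1=V$. We have $n,k=\Theta(N)$, and both $m$ and
the construction time are $O(N\log N)$. Either running time would thus contradict
Conjecture~\ref{conj:ov}.
\end{proof}

\begin{remark}
As in~\cite{CDHL16}, the bounds that involve $k$ persist for $k=\Theta(n^c)$ with
$0<c\le1$. In both games player~2 defeats a family of targets if and only if he
defeats one of its members. So we may split the targets into $O(N^{1-c})$ groups of
size $\Theta(N^c)$ and solve one game per group. The assumed algorithms would take
total time $O(N^{3-\varepsilon})$ and $O(N^{2-\varepsilon})$, respectively. Also,
both game graphs become acyclic when $s$ is deleted, so the bounds hold for graphs
of constant DAG-width.
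\end{remark}

\section{Generalized Reactivity-1 Games}\label{sec:gr1}

\begin{theorem}\label{thm:gr1}
For the objective
$\bigwedge_{t=1}^{k_1}\Buchi(L_t)\to\bigwedge_{\ell=1}^{k_2}\Buchi(U_\ell)$, the
winning sets and winning strategies of both players can be computed in time
$O(k_1\cdot k_2\cdot n^{2.5})$.
\end{theorem}

\subsection{Basic Algorithm for GR(1) Objectives}

Call a 1-closed set $S$ \emph{live} if player~2 can enforce
$\bigwedge_t\Buchi(L_t)$ from every vertex of $\G[S]$. A subset of a 1-closed set
$C$ is live in $\G[C]$ if and only if it is live in $\G$.

Apply Theorem~\ref{thm:main} to the targets $L_t$ with the players exchanged. The
winning set of player~2 contains every live set, and it is itself live by
Proposition~\ref{prop:sound}. So the \emph{largest live set} can be computed in time
$O(k_1n^2)$. From outside it, player~1 can force that some $L_t$ is visited only
finitely often.

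In this section a \emph{witness} is a non-empty live set that is disjoint from some
$U_\ell$. This is again a player-2 dominion. We run the basic algorithm with these
witnesses. Proposition~\ref{prop:complete} still holds, because its proof uses only
that each $S^j$ is a player-2 dominion of $\G^j$.

\begin{proposition}[Soundness]\label{prop:gr1sound}
Player~1 wins the GR(1) game from every vertex of the returned set $W$.
\end{proposition}
\begin{proof}
We work in $\G[W]$, which player~2 cannot leave. The set
$C_\ell=W\setminus\Attr_1(\G[W],U_\ell\cap W)$ is 1-closed in $\G[W]$ and avoids
$U_\ell$, so it has no non-empty live subset. Hence player~1 has a strategy
$\tau_\ell$ in $\G[C_\ell]$ under which every play visits some $L_t$ only finitely
often.

She keeps an index $\ell$ and follows $\tau_\ell$ while the play is in $C_\ell$.
Once it is outside $C_\ell$, she attracts it to $U_\ell$, lets one move of $\G[W]$
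pass, and advances $\ell$ cyclically. If the index advances forever, every $U_\ell$
is visited infinitely often. If not, the play eventually stays in some $C_\ell$ and
follows $\tau_\ell$. She wins in both cases.
\end{proof}

\subsection{A Safety Game for Finding Small Dominions}

\begin{lemma}\label{lem:small}
Given an integer $h\ge1$, one can compute in time $O(k_1hm)$ a live set $Y$ that
contains every live set of size at most $h$, together with a corresponding strategy
for player~2.
\end{lemma}
\begin{proof}
Build a game graph on the triples $(v,t,c)$ with $v\in V$, $1\le t\le k_1$, and
$0\le c\le h$. Here $L_t$ is the awaited set and $c$ is a countdown. A triple has the
same owner as $v$. Triples with $c=0$ have only a loop. For $c\ge1$, each edge
$(v,w)$ gives the edge
\[
(v,t,c)\to
\begin{cases}
(w,\,t\oplus1,\,h)&\text{if } v\in L_t,\\
(w,\,t,\,c-1)&\text{otherwise,}
\end{cases}
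\]
where $t\oplus1$ is the cyclic successor of $t$. This graph has size $O(k_1hm)$. By
Lemma~\ref{lem:core} we can compute in linear time its largest 1-closed set $Z$ of
triples with $c\ge1$. Let $Y$ be the set of first components of $Z$.

The moves from a triple $(v,t,c)\in Z$ mirror those from $v$, so $Y$ is 1-closed.
From $v\in Y$, player~2 picks a triple $(v,t,c)\in Z$, updates it along the play,
and keeps it in $Z$. The countdown never reaches $0$, so it is reset infinitely
often. Each reset happens at a visit to the awaited set and advances $t$. Thus $Y$
is live.

Now let $S$ be live with $|S|\le h$. For each $t$ we have
$\Attr_2(\G[S],L_t\cap S)=S$, since in the complement of this attractor player~1
could avoid $L_t$ forever. Let $r_t(v)<h$ be the rank of $v$ in this attractor. We
claim that
\[
Z'=\{(v,t,c)\mid v\in S,\ r_t(v)<c\le h\}
\]
is 1-closed. If $v\in L_t$, player~2 can force the next vertex to be in $S$, and the
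countdown becomes $h$. If $v\notin L_t$, he can force a move to some $w\in S$ with
$r_t(w)\le r_t(v)-1<c-1$. This proves the claim. All triples in $Z'$ have $c\ge1$,
so $Z'\subseteq Z$. Since $(v,1,h)\in Z'$ for all $v\in S$, we get $S\subseteq Y$.
\end{proof}

\subsection{Our Simplified Algorithm for GR(1) Games}

We use Algorithm~\ref{alg:main} and change only the test in line~\ref{line:test}.
\begin{quote}
For each $\ell$, let $C=\Core(X_h\setminus U_\ell)$. If $h\le\sqrt n$, let $S$ be
the live set that Lemma~\ref{lem:small} finds in $\G[C]$. Otherwise let $S$ be the
largest live set of $\G[C]$. Succeed as soon as $S\ne\emptyset$.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:gr1}]
We check (a)--(c) with $\gamma=k_1k_2n^{1.5}$. Property~(a) holds because $S$ is live
and avoids $U_\ell$. For~(b), let $S'$ be a witness that avoids $U_\ell$ and has
$|\Attr_2(\G,S')|\le h$. Lemma~\ref{lem:load} gives $S'\subseteq C$. So $S'$ is a
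live set of $\G[C]$ of size at most $h$, and $S'\subseteq S$.

For~(c), every edge of $\G[C]$ is assigned to a vertex of $C\subseteq X_h$. Hence
$\G[C]$ has at most $2hn$ edges and is built in time $O(hn)$. The test therefore
costs $O(k_1k_2h^2n)$ if $h\le\sqrt n$, and $O(k_1k_2n^2)$ otherwise. Both are
$O(\gamma h)$.

The proof of Proposition~\ref{prop:loop} uses only (a)--(c). So we obtain an
execution of the basic algorithm in time $O(k_1k_2n^{2.5})$, and it is correct by
Propositions~\ref{prop:complete} and~\ref{prop:gr1sound}. The strategy of player~2
on each witness is found together with the witness. That of player~1 needs $k_2$
further attractors and $k_2$ further applications of Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

Both upper bounds of~\cite{CDHL16} follow from one loop that searches among vertices
of small load. For generalized B\"uchi games the resulting bound is conditionally
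optimal for combinatorial algorithms on dense graphs. For GR(1) games the same loop
would run in time $O(k_1k_2n^2)$ if a test with properties (a) and (b) could be
carried out in time $O(k_1k_2nh)$. We do not know whether this is possible.

\end{document}
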